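\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{CH}^{2}}
\newcommand{\Dir}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded $p$-harmonic functions on submanifolds]{Bounded $p$-Harmonic Functions\\ on Minimal Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proper minimal submanifolds of Cartan--Hadamard manifolds of pinched negative curvature carry non-constant bounded harmonic functions. We show that $p=2$ is the only exponent with this property. For every $p\in(1,\infty)$, $p\neq2$, there is a complete, properly immersed minimal surface in the complex hyperbolic plane on which all bounded $p$-harmonic functions are constant. In the positive direction, we solve the asymptotic Dirichlet problem for all $p$ on submanifolds with small mean curvature and less than doubly exponential volume growth. No bound on the second fundamental form and no lower bound on the ambient curvature are needed.
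\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{An} and Sullivan \cite{Su} proved that, on a Cartan--Hadamard manifold of pinched negative curvature, every continuous function on the sphere at infinity has a harmonic extension. Holopainen \cite{Ho} proved the same for the $p$-Laplacian, $1<p<\infty$. In \cite{HMP}, Holopainen, Markvorsen and Palmer proposed to carry this theory over to submanifolds, and they took the first step. For $p\ge2$ and ambient curvature at most $-1$, they showed that $S^m$ is $p$-hyperbolic if $mh_0+(p-2)\lambda_0<m-1$. Here $h_0$ and $\lambda_0$ bound the radial parts of the mean curvature and of the second fundamental form.

Hyperbolicity gives supersolutions but not solutions. The basic existence question is the following.
\begin{quote}
Does every proper minimal submanifold, of dimension at least two, in a Cartan--Hadamard manifold of pinched negative curvature carry a non-constant bounded $p$-harmonic function?
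\end{quote}
For $p=2$ the answer is yes, because Brownian motion on the submanifold is a martingale in the ambient space; see Neel \cite{Ne}, who builds on \cite{GM}. For $p\ne2$, the existence theorems that we know of, such as \cite{Ho}, \cite{HLV} and \cite{Va}, require control of the intrinsic geometry, which minimality does not provide.

We show that the answer is no for every $p\neq2$ (Theorem \ref{thmMain}). The examples are complex curves in the complex hyperbolic plane, so they are even area minimizing. We also show that a failure of this kind requires extremely fast volume growth. Below a doubly exponential rate, the asymptotic Dirichlet problem is solvable for every $p$ (Theorem \ref{thmExist}).

The examples exploit the term $(p-2)\lambda_0$ above. By bending a complex curve one can give the $p$-Laplacian of an ambient function either sign, without changing its Laplacian. We use this to steer $p$-harmonic measure into one small ball, which is impossible for $p=2$. There we tie all the sheets of the surface together. The steering argument is a nonlinear version of Poletsky's theory of disc envelopes \cite{Po}. The use of many small necks for $p<2$ goes back to Cioranescu and Murat \cite{CM}, and properness is obtained by the boundary deformation of Forstneri\v{c} and Globevnik \cite{FG}. The existence proof combines the energy approach of Cheng \cite{Ch} and V\"ah\"akangas \cite{Va} with a level set iteration in the manner of Stampacchia.

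\subsection{Outline of the paper}
Sections \ref{secP} and \ref{secGeom} collect the analytic and geometric tools. The results are stated in Section \ref{secMain}, and Theorem \ref{thmExist} is proved in Section \ref{secExist}. Section \ref{secAttach} describes how to attach curves to a given curve. This is used in Section \ref{secSteer} to steer $p$-harmonic measure. Section \ref{secTie} shows how to tie sheets together. Theorem \ref{thmMain} and the corollaries are proved in Sections \ref{secProof} and \ref{secCor}.

\section{The $p$-Laplacian}\label{secP}

Let $1<p<\infty$. A function on a Riemannian manifold is \emph{$p$-harmonic} if it is a continuous weak solution of
\[
\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)=0 .
\]
We use the following standard facts; see \cite[Chapters 3, 6, 7]{HKM}. The constants in them depend on the metric only through its bi-Lipschitz class in coordinates.
\begin{enumerate}[(P1)]
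\item The comparison principle, Harnack's inequality and the Caccioppoli and H\"older estimates hold. On a compact domain with smooth boundary, continuous boundary values have a unique $p$-harmonic extension, with a controlled modulus of continuity up to the boundary.
\item If a sequence of metrics converges locally uniformly, then a bounded sequence of corresponding $p$-harmonic functions subconverges, locally uniformly and in $W^{1,p}_{\rm loc}$, to a $p$-harmonic function. In particular, solutions of Dirichlet problems depend continuously on the metric and the data.
\item Let $u$ be bounded and $p$-harmonic on one side of a smooth arc in a surface. If $(u-c)_+$ has finite $p$-energy and zero trace on the arc, then $\limsup u\le c$ at the interior points of the arc.
\item On a surface, isolated points are removable for bounded $p$-harmonic functions when $p<2$.
\end{enumerate}

\section{Submanifolds, complex curves and necks}\label{secGeom}

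\subsection{Submanifolds with small mean curvature}\label{subSub}
Let $N$ be a Cartan--Hadamard manifold with sectional curvature at most $-1$, and let $r$ be the distance from a point $o\in N$. Let $S^m$, $m\ge2$, be a complete connected immersed submanifold whose mean curvature vector satisfies
\begin{equation}\label{eqH}
\kappa:=m-1-m\sup|H_S|>0 .
\end{equation}
Hessian comparison gives $\Delta^Sr\ge\kappa$. Multiplying by $|w|^p$ and integrating by parts, we obtain
\begin{equation}\label{eqPoinc}
\|w\|_p\le\frac p\kappa\,\|\nabla w\|_p
\end{equation}
for compactly supported $w$. The Hoffman--Spruck inequality \cite{HS} states that $\|w\|_{m/(m-1)}\le C_m\int_S(|\nabla w|+|H_S||w|)$. By Moser's iteration it implies
\begin{equation}\label{eqMoser}
u_+(x)^p\le C\int_{B^S(x,1)}u_+^p
\end{equation}
for every $p$-harmonic $u$ on $S$, where $B^S$ is the intrinsic ball and $C=C(m,p)$.

We write $V(R)=\Vol\{x\in S:r(x)<R\}$, and $\partial_\infty S$ for the set of limit points of $S$ in the sphere at infinity $\partial_\infty N$.

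\subsection{Complex curves}\label{subCurves}
The complex hyperbolic plane $\CH$ is a round ball in $\C^2$ with its Bergman metric, normalized to have sectional curvature in $[-4,-1]$. The metric is K\"ahler, so holomorphic immersions of Riemann surfaces into $\CH$ are minimal.

\begin{definition}
A \emph{piece} $(X,F)$ consists of a compact connected domain $X$ with smooth boundary in an open Riemann surface, and a holomorphic immersion $F$ of a neighbourhood of $X$ into $\CH$. We give $X$ the induced metric. The $p$-harmonic extension of $h\in C(\partial X)$ is denoted by $\Dir(X,F;h)$.
\end{definition}

By (P2), $\Dir(X,F;h)$ depends continuously on $F$ in the $C^1$ topology.

An open Riemann surface $X'$ has a holomorphic immersion $\pi\colon X'\to\C$ \cite{GN}. We use it as a local coordinate and write $x-\xi$ for $\pi(x)-\pi(\xi)$. The first Cousin problem is solvable on the Stein manifold $X'\times X'$. Hence there is a \emph{Cauchy kernel} $\chi(x,\xi)$, holomorphic off the diagonal, such that $\chi(x,\xi)-1/(x-\xi)$ is holomorphic near the diagonal. Note also that, for any holomorphic $F\colon X'\to\C^2$, the map $F+\pi a$ is an immersion for almost every $a\in\C^2$.

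\subsection{Necks}
The curve $\{xy=t^2\}\subset\C^2$ is bi-Lipschitz, uniformly in $t$, to the flat domains $\{|x|\ge t\}$ and $\{|y|\ge t\}$ glued along their boundaries. We call it a \emph{neck} of size $t$.

Let $\Gamma$ be a smooth closed curve, possibly disconnected, in a surface $Y$. Cut it into $n$ arcs of length comparable to $1/n$, with midpoints $x_j$. Suppose that $nt$ is small. Remove the disc of radius $t$ about each $x_j$, and glue in a flat annulus $t\le|y_j|\le b$ along its inner circle. We call the result \emph{$Y$ with a row of necks along $\Gamma$}, and $\{|y_j|=b\}$ the $j$-th \emph{far circle}.

Let $\Gamma_d$ be the parallel curve at distance $d\ge1/n$ on one side of $\Gamma$, and let $I_j\subset\Gamma_d$ be the part lying over the $j$-th arc. Let $E_j$ be the union of the $j$-th annulus and the perforated strip over the $j$-th arc. The strip starts at distance $1/n$ on the other side of $\Gamma$ and ends at $I_j$.

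\begin{lemma}\label{lemNeck}
The following hold with constants independent of $n$, $t$ and $b$.
\begin{enumerate}[\rm(i)]
\item If $p<2$ and $f=0$ on the $j$-th far circle, then
\[
\int_{I_j}|f|^p\le C\Bigl(d^{p-1}+\frac1{nt^{2-p}}\Bigr)\int_{E_j}|\nabla f|^p .
\]
\item If $p>2$, then Morrey's inequality $|f(x)-f(x')|\le C|x-x'|^{1-2/p}\|\nabla f\|_p$ holds on a flat disc with round holes, provided that the holes are far from each other and from the boundary compared with their radii.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a flat annulus of inner radius $t$, H\"older's inequality along rays shows that the means of $f$ over the two boundary circles differ by at most $C(t^{p-2}\int|\nabla f|^p)^{1/p}$. Apply this on both sides of the neck. It bounds the mean of $f$ over a circle about $x_j$ of radius comparable to $1/n$. The trace and Poincar\'e inequalities at scale $1/n$, together with $n^{2-p}\le t^{p-2}$, now give the claim for $d=1/n$. Integration along the normals to $\Gamma$ gives it for larger $d$.

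(ii) By scaling, $f$ extends across each hole with energy bounded by a constant times its energy on the surrounding annulus of twice the radius.
\end{proof}

\section{Main results}\label{secMain}

\begin{theorem}\label{thmMain}
Let $\mathcal P$ be a finite or countable subset of $(1,\infty)\setminus\{2\}$. There are a connected Riemann surface $S$ and a proper holomorphic immersion $S\to\CH$ such that, for the induced metric and for every $p\in\mathcal P$, all bounded $p$-harmonic functions on $S$ are constant.
\end{theorem}

The surface $S$ is complete and minimal. It has non-constant bounded harmonic functions, since the real and imaginary parts of the coordinates of $\C^2$ are bounded and harmonic on it.

\begin{theorem}\label{thmExist}
Let $N$ be a Cartan--Hadamard manifold with sectional curvature at most $-1$. Let $S^m$, $m\geq 2$, be a complete connected immersed submanifold with $m\sup|H_S|<m-1$. Suppose that $V(R)$ is finite for all $R$ and that
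\begin{equation}\label{eqGrowth}
\int^\infty e^{-R}\log V(R)\,dR<\infty .
\end{equation}
Then for every $p\in(1,\infty)$ and every $f\in C(\partial_\infty N)$ there is a unique $p$-harmonic function $u$ on $S$ such that $u(x)\to f(\xi)$ as $x\to\xi$, for all $\xi\in\partial_\infty S$.
\end{theorem}

The following corollaries are proved in Section \ref{secCor}.

\begin{corollary}\label{corPos}
Let $N$ be a Cartan--Hadamard manifold with sectional curvature in $[-\beta^2,-1]$. Let $S^m$, $m\ge2$, be a complete connected minimal submanifold with $V(R)\le\exp(e^{aR})$ for some $a<1$ and all large $R$. Then $S$ has non-constant bounded $p$-harmonic functions for every $p\in(1,\infty)$.
\end{corollary}

\begin{corollary}\label{corNeg}
The surface of Theorem \ref{thmMain} is $q$-hyperbolic for every $q\in(1,\infty)$. If $\mathcal P\neq\emptyset$, its area growth violates \eqref{eqGrowth}. In particular, \eqref{eqGrowth} cannot be omitted from Theorem \ref{thmExist} for any $p\neq2$.
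\end{corollary}

\begin{remark}
We do not prove that \eqref{eqGrowth} is the exact threshold for minimal submanifolds. Nor do we decide whether the examples can be embedded, or realized in real hyperbolic space.
\end{remark}

\section{Proof of Theorem \ref{thmExist}}\label{secExist}

By \eqref{eqMoser} with $u=1$, intrinsic unit balls have volume bounded below. Since $V$ is finite, $S$ is properly immersed. The comparison principle then gives uniqueness. It also shows that the solution depends continuously on $f$ in the supremum norm. So we may assume that $f$ is smooth when viewed as a function on the unit sphere of $T_oN$.

Extend $f$ radially and cut it off near $o$. By Rauch's theorem, the resulting bounded function $\theta$ satisfies $|\nabla\theta|\le Le^{-r}$ for some $L>0$. Let $D\subset S$ be a smooth precompact domain, and let $u_D$ be $p$-harmonic in $D$ with boundary values $\theta$. We estimate
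\[
\mu(s)=\Vol\{x\in D:u_D-\theta>s\}
\]
independently of $D$.

Let $s\ge0$ and $\gamma>0$. Put $T=\min\{(u_D-\theta-s)_+,\gamma\}$ and $A=\{s<u_D-\theta<s+\gamma\}$. Testing the equation with $T$ gives $\|\nabla u_D\|_{L^p(A)}\le\|\nabla\theta\|_{L^p(A)}$, and hence $\|\nabla T\|_p\le2\|\nabla\theta\|_{L^p(A)}$. Apply \eqref{eqPoinc} to $T$, and split $A$ into its parts in $\{r\ge j\}$ and $\{r<j\}$. We obtain
\[
\gamma^p\mu(s+\gamma)\le C_0^p\bigl(e^{-pj}\mu(s)+V(j)\bigr),\qquad C_0=2pL/\kappa .
\]
With $\gamma_j=4^{1/p}C_0e^{-j}$ and $M_j=e^{pj}V(j)$ this reads
\[
\mu(s+\gamma_j)\le\tfrac14\bigl(\mu(s)+M_j\bigr).
\]
So an increase of $s$ by $\gamma_j$ halves $\mu(s)$ as long as $\mu(s)\ge M_j$. At most $1+\log_2(M_{j+1}/M_j)$ such increases therefore take us from $\mu\le M_{j+1}$ to $\mu\le M_j$.

We have $\mu(0)\le M_j$ for all large $j$. Descending from such a $j$ to any $J$ with $V(J)>0$, we find
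\[
\mu(\eps_J)\le M_J,\qquad\text{where}\quad
\eps_J=\sum_{j\ge J}\gamma_j\bigl(1+\log_2(M_{j+1}/M_j)\bigr).
\]
By \eqref{eqGrowth}, $\eps_J\to0$. The same bound holds for $\theta-u_D$.

Along an exhaustion of $S$, the functions $u_D$ subconverge to a bounded $p$-harmonic function $u$. For every $\eps>0$, the set $\{|u-\theta|>\eps\}$ has finite volume. Hence $(|u-\theta|-\eps)_+\in L^p(S)$. If $r(x)$ is large, then $|\theta-\theta(x)|\le\eps$ on $B^S(x,1)$. Applying \eqref{eqMoser} to $\pm(u-\theta(x))-2\eps$, we get
\[
\bigl(|u(x)-\theta(x)|-2\eps\bigr)_+^p\le C\int_{\{r>r(x)-1\}}(|u-\theta|-\eps)_+^p .
\]
The right side tends to zero as $r(x)\to\infty$. Thus $u-\theta\to0$ at infinity. \qed

\section{Attaching leaves}\label{secAttach}

From now on we fix $p\ne2$ and a connected open set $U\subset\CH$. Sums of points refer to the linear structure of $\C^2$.

\begin{definition}
A \emph{leaf} is a pair $(\Omega,G)$. Here $\Omega\subset\C$ is a compact connected domain with smooth boundary and with $0\in\Int\Omega$, and $G$ is a holomorphic immersion of a neighbourhood of $\Omega$ into $\C^2$ with $G(0)=0$. The leaf \emph{fits} at $z$ if $z+G(\Omega)\subset U$.
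\end{definition}

Let $(X,F)$ be a piece, and put $\Gamma=\partial X$. Let $K\subset\Int X$ be a compact set with $F(X\setminus\Int K)\subset U$. Choose a slightly larger domain $\tilde X$, containing $X$ in its interior, with $F(\tilde X\setminus\Int K)\subset U$.

Suppose that $\Gamma$ is divided into finitely many closed arcs $\Gamma_i$, and that each $\Gamma_i$ is given a leaf $(\Omega_i,G_i)$ such that, for all $x\in\Gamma_i$,
\begin{equation}\label{eqFit}
\text{the leaf fits at $F(x)$, and $F'(x)$, $G_i'(0)$ are linearly independent.}
\end{equation}
The directions of $F'$ along $\Gamma$ form a null set in $\mathbb{CP}^1$. So the independence can always be achieved by adding a small linear term to $G_i$.

Now cut $\Gamma$ into $n$ arcs of comparable length, with midpoints $x_j\in\Gamma_{i(j)}$. Put $y_j=t^2\chi(\cdot,x_j)$, and define
\begin{equation}\label{eqAttach}
X^\sharp=\{x\in\tilde X:y_j(x)\in\Omega_{i(j)}\text{ for all }j\},\qquad
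F^\sharp=F+\sum_{j=1}^nG_{i(j)}\circ y_j .
\end{equation}
Thus $X^\sharp$ is obtained from $\tilde X$ by removing sets within distance $O(t^2)$ of the points $x_j$. Near $x_j$, the function $y_j$ is a holomorphic coordinate.

\begin{lemma}\label{lemGeom}
If $nt$ is small, then $(X^\sharp,F^\sharp)$ is a piece and $F^\sharp(X^\sharp\setminus\Int K)\subset U$. Moreover, the following hold as $nt\to0$.
\begin{enumerate}[\rm(a)]
\item $F^\sharp\to F$ in $C^1$ on compact subsets of $\tilde X\setminus\Gamma$. If $n$ is fixed, this holds on compact subsets of $\tilde X\setminus\{x_1,\dots,x_n\}$.
\item In the coordinate $y_j$, we have $F^\sharp-F(x_j)-G_{i(j)}\to0$ in $C^1$ on compact subsets of $\Omega_{i(j)}\setminus\{0\}$, uniformly in $j$.
\item For small fixed $b$, the set $\{|y_j|\le b\text{ for all }j\}$ is uniformly bi-Lipschitz to $\tilde X$ with a row of necks along $\Gamma$.
\end{enumerate}
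\end{lemma}

\begin{proof}
Fix a small $c>0$, so that the discs $|x-x_j|<c/n$ are disjoint. At a point $x$, the terms of \eqref{eqAttach} with $|x-x_j|\ge c/n$ contribute $O(n^2t^2)$ to $F^\sharp$ and to its derivative. In the $j$-th disc we have $y_j=t^2/(x-x_j)+O(t^2)$, and
\[
(F^\sharp)'(x)=F'(x)-G_{i(j)}'(y_j)\Bigl(\frac{t^2}{(x-x_j)^2}+O(t^2)\Bigr)+O(n^2t^2).
\]
By \eqref{eqFit}, the norm of this vector is comparable to $1+t^2/|x-x_j|^2$ where $|y_j|\le b$. This is the length element of a neck, so (c) holds. Statements (a) and (b) follow from the same formulas, and together with (c) they show that $F^\sharp$ is an immersion. Finally, $F^\sharp(X^\sharp\setminus\Int K)$ lies within distance $o(1)$ of the union of $F(\tilde X\setminus\Int K)$ and the sets $F(\Gamma_i)+G_i(\Omega_i)$. This union is a compact subset of $U$.
\end{proof}

We now show that the leaves impose on $\Gamma$ the values taken at their centres. Let $\Omega_i'\subset\Omega_i$ be smooth compact subdomains with $0\in\Int\Omega_i'$, and let $h_i\in C(\partial\Omega'_i)$. Define $X^\flat\subset X^\sharp$ by \eqref{eqAttach} with $\Omega_i'$ in place of $\Omega_i$. Let $h\in C(\partial X^\flat)$ be equal to $1$ on $\partial\tilde X$, and to $h_{i(j)}\circ y_j$ on the boundary of the $j$-th leaf.

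\begin{proposition}\label{propAttach}
Suppose that $v\in C(\Gamma)$ satisfies
\[
\Dir(\Omega_i',F(x)+G_i;h_i)(0)\le v(x)\qquad\text{for all $i$ and all }x\in\Gamma_i .
\]
Then for every $\eps>0$ there are $n$ and $t$, with $nt$ arbitrarily small, such that
\[
\Dir(X^\flat,F^\sharp;h)\le\Dir(X,F;v)+\eps\qquad\text{on }K .
\]
\end{proposition}

\begin{proof}
Write $w=\Dir(X^\flat,F^\sharp;h)$ and $W_j=\Dir(\Omega'_{i(j)},F(x_j)+G_{i(j)};h_{i(j)})$. These functions are uniformly bounded. Fix $x_*\in\Gamma$ and $c>v(x_*)$. Take a cut-off function $\eta$ on $\tilde X$ which equals $1$ near $x_*$ and whose support is so small that $v<c-\sigma$ on $\Gamma\cap\operatorname{supp}\eta$, for some $\sigma>0$. Put $z=(w-c)_+$.

\smallskip\noindent\emph{The case $p<2$.} Take $t=n^{-a}$ with $1<a<1/(2-p)$, and let $n\to\infty$. Then $nt\to0$ and $nt^{2-p}\to\infty$.

By Lemma \ref{lemGeom}(b), (P1), (P2) and (P4), we have $w-W_j\to0$ on compact subsets of $\Omega'_{i(j)}\setminus\{0\}$, uniformly in $j$. Hence, for $b$ small and $n$ large, $w<c$ on the far circles of all necks that meet $\operatorname{supp}\eta$.

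Modify $\eta$ at scale $t$ so that it is constant on each annulus $t\le|y_j|\le b$; its gradient remains bounded. We may then test the equation with $\eta^pz$, extended by zero beyond the far circles. This gives $\int\eta^p|\nabla z|^p\le C$, with $C$ independent of $n$. Summing Lemma \ref{lemNeck}(i) over the necks near $x_*$, we find a fixed neighbourhood $B$ of $x_*$ such that, on the inner parallel curves,
\[
\int_{\Gamma_d\cap B}z^p\le Cd^{p-1}+o(1).
\]

Let $\bar w$ be any subsequential limit of $w$ in $\Int X$. Near $x_*$, the function $(\bar w-c)_+$ has finite energy and zero trace on $\Gamma$. By (P3), $\limsup_{x\to x_*}\bar w\le c$. Since $x_*$ and $c>v(x_*)$ are arbitrary, the comparison principle gives $\bar w\le\Dir(X,F;v)$. This proves the claim.

\smallskip\noindent\emph{The case $p>2$.} First fix $n$ and let $t\to0$. By Caccioppoli's inequality and Lemma \ref{lemNeck}(ii), the functions $w$ are equicontinuous across the necks. So they subconverge to a continuous function, still denoted by $w$, on the union of $\tilde X$ and the leaves $\Omega'_{i(j)}$, where $x_j$ is identified with the centre of the $j$-th leaf.

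The limit satisfies the weak equation on this union for continuous test functions in $W^{1,p}$ that vanish near the boundary. Indeed, for test functions that are constant near each junction this follows from (P2), and such test functions are dense.

For $x_j\in\operatorname{supp}\eta$, put $z_j=(w-W_j-c+W_j(0))_+$ on the $j$-th leaf. Since $W_j(0)<c$, this function vanishes near the boundary of the leaf. Also $z_j(0)=z(x_j)$. Test the equation with $\eta^pz$ on $\tilde X$ and with $\eta(x_j)^pz_j$ on the leaves, and subtract the equations of the $W_j$. The inequality
\[
\langle|A|^{p-2}A-|B|^{p-2}B,A-B\rangle\ge2^{2-p}|A-B|^p
\]
and Young's inequality give
\[
\int_{\tilde X}\eta^p|\nabla z|^p+\sum_j\eta(x_j)^p\int_{\Omega'_{i(j)}}|\nabla z_j|^p\le C,
\]
with $C$ independent of $n$. By Morrey's inequality, $z$ is uniformly H\"older continuous near $x_*$, and $\sum_j\eta(x_j)^pz(x_j)^p\le C$. The points $x_j$ have spacing comparable to $1/n$. Hence $z\to0$ uniformly on $\Gamma$ near $x_*$ as $n\to\infty$.

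By compactness of $\Gamma$, we get $w\le v+\eps/2$ on $\Gamma$ for large $n$. The limit $w$ is $p$-harmonic in $\Int X$, so $w\le\Dir(X,F;v)+\eps/2$ on $X$. For such an $n$, the claim holds for all small $t$.
\end{proof}

\section{Steering $p$-harmonic measure}\label{secSteer}

The hypothesis $p\ne2$ enters the construction through the following observation.

\begin{lemma}\label{lemBend}
Let $\psi$ be smooth near $z\in U$, with $d\psi(z)\neq0$. Then there are arbitrarily small leaves $(\Omega,G)$ such that
\[
\Dir\bigl(\Omega,z+G;\psi\circ(z+G)\bigr)(0)<\psi(z).
\]
\end{lemma}

\begin{proof}
Choose $a,b\in\C^2$, Hermitian orthogonal for the metric at $z$, with $\partial\psi(a)\ne0$ and $\partial\psi(b)\ne0$. Let $G(y)=ay+\zeta by^2$ with $\zeta\in\C$, and put $u=\psi\circ(z+G)$. Write the induced metric as $\lambda^2|dy|^2$. At $y=0$, the value of $\Delta_pu$ is a positive multiple of
\[
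\Delta u+(p-2)\bigl(u_{\nu\nu}-\nabla\log\lambda\cdot\nabla u\bigr).
\]
Here the derivatives are Euclidean, and $\nu=\nabla u/|\nabla u|$ is viewed as a unit complex number.

The quantities $\nabla u(0)$ and $\Delta u(0)$ do not depend on $\zeta$. Neither does $\nabla\lambda(0)$, because $b\perp a$. On the other hand, $u_{\nu\nu}(0)$ equals a constant plus $4\operatorname{Re}(\zeta\,\partial\psi(b)\nu^2)$. Since $p\neq2$, we can choose $\zeta$ so that $\Delta_pu(0)<0$. Then $u$ is a strict supersolution on every small disc $\Omega$ about $0$, and the claim follows by comparison.
\end{proof}

\begin{proposition}\label{propSteer}
Let $\varphi\colon\CH\to[0,1]$ be continuous and vanish at some point of $U$. Let $(X,F)$ and $K$ be as in Section \ref{secAttach}. Then one can attach leaves, with $nt$ arbitrarily small, so that
\[
\Dir(X^\sharp,F^\sharp;\varphi\circ F^\sharp)\le\tfrac14\qquad\text{on }K .
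\]
\end{proposition}

\begin{proof}
For $z\in U$ define
\[
\omega(z)=\inf\Dir\bigl(\Omega,z+G;\varphi\circ(z+G)\bigr)(0),
\]
where the infimum is over all leaves that fit at $z$. By (P2), $\omega$ is upper semicontinuous. Small discs show that $0\le\omega\le\varphi$.

\smallskip\noindent\emph{Step 1.} Let $v\in C(\Gamma)$ satisfy $v>\omega\circ F$, and let $\eps>0$. We claim that leaves can be attached so that
\begin{equation}\label{eqStep}
\Dir(X^\sharp,F^\sharp;\varphi\circ F^\sharp)\le\Dir(X,F;v)+\eps\qquad\text{on }K .
\end{equation}
For each $x\in\Gamma$ there are a leaf $(\Omega,G)$ that fits at $F(x)$ and a function $h\in C(\partial\Omega)$ such that
\[
h>\varphi\circ(F(x)+G)\ \text{ on }\partial\Omega,\qquad\Dir(\Omega,F(x)+G;h)(0)<v(x).
\]
These conditions persist when $x$ moves in a short arc and $G$ is slightly perturbed. By compactness we obtain arcs $\Gamma_i$, leaves and data $h_i$ to which Proposition \ref{propAttach} applies, with $\Omega_i'=\Omega_i$. By Lemma \ref{lemGeom}(b), the boundary function of that proposition majorizes $\varphi\circ F^\sharp$ when $nt$ is small. This proves \eqref{eqStep}.

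\smallskip\noindent\emph{Step 2.} Let $(\Omega,G)$ fit at $z$. Apply Step 1 to $(X,F)=(\Omega,z+G)$ and $K=\{0\}$, using the kernel $\chi(x,\xi)=1/(x-\xi)+1/\xi$ for $\xi$ near $\partial\Omega$. Then $y_j(0)=0$ for all $j$, so $F^\sharp(0)=z$. Thus $(X^\sharp,F^\sharp-z)$ is again a leaf that fits at $z$. It follows that
\begin{equation}\label{eqSubmean}
\omega(z)\le\Dir(\Omega,z+G;v)(0)
\end{equation}
for every continuous $v\ge\omega\circ(z+G)$ on $\partial\Omega$.

\smallskip\noindent\emph{Step 3.} We show that $\omega$ is locally constant. If not, there are a closed Euclidean ball $\bar B(z_0,2\rho)\subset U$ and a point $z_1\in B(z_0,\rho)$ with $\omega(z_1)>\omega(z_0)$. Choose a smooth function $\gamma$ with
\[
\gamma'>0,\qquad\gamma(0)>\omega(z_0),\qquad\gamma(\rho)<\omega(z_1),\qquad\gamma(2\rho)>1,
\]
and put $\psi(z)=\gamma(|z-z_0|)$. On $\bar B(z_0,2\rho)$, the function $\omega-\psi$ has a positive maximum $M$. It is attained at an interior point $z\ne z_0$, where $d\psi(z)\ne0$. Take a small leaf from Lemma \ref{lemBend}, and apply \eqref{eqSubmean} with $v=\psi\circ(z+G)+M$. We get $\omega(z)<\psi(z)+M=\omega(z)$, a contradiction.

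Since $U$ is connected and $\varphi$ has a zero in $U$, we conclude that $\omega\equiv0$. Now apply Step 1 with $v\equiv\frac18$ and $\eps=\frac18$.
\end{proof}

\section{Tying sheets together}\label{secTie}

In this section $\CH$ is the ball of radius $20$ in $\C^2$. The essential point of the next proposition is that its constants do not depend on the number $k$ of sheets.

\begin{proposition}\label{propTie}
There are $\delta,c_0\in(0,\frac18)$, depending only on $p$, with the following property. Let $(X,F)$ be a piece, and let $D_1,\dots,D_k\subset\Int X$ be disjoint closed discs. Suppose that $F$ maps $D_i$ biholomorphically onto the graph $z_2=g_i(z_1)$, $|z_1|\le3$, where $|g_i|<\delta$ and no two of the functions $g_i$ are identical. Let $D_i'$ be the part of $D_i$ over $|z_1|<2$.

Then one can replace $\bigcup_iD_i'$ by a complex curve in $\{|z_1|<2,\ |z_2|\le3\}$, and change the second component of $F$ on $X\setminus\bigcup_iD'_i$ by an arbitrarily small amount in $C^1$, so as to obtain a piece $(\hat X,\hat F)$ on which the following holds. For every $p$-harmonic $u\colon\Int\hat X\to[0,1]$, one of the two functions $u$ and $1-u$ is at most $1-c_0$ on all the $k$ annuli $D_i\cap\{\frac94\le|z_1|\le\frac{11}4\}$.
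\end{proposition}

\begin{proof}
\emph{Step 1: the new curve.} Choose $\rho\in(0,1)$ such that the values $g_i(z_1)$ are distinct for each $z_1$ with $|z_1|=\rho$. This excludes only finitely many $\rho$. The values remain distinct on a thin closed annulus $A$ about this circle. Let $c_1,\dots,c_n$ be the roots of $z_1^n=\rho^n$. For $\tilde g=(\tilde g_1,\dots,\tilde g_k)$ bounded and holomorphic on $\Int A$ and uniformly close to $g$, put
\[
R(z_1)=\sum_{j=1}^n\frac1{z_1-c_j}=\frac{nz_1^{n-1}}{z_1^n-\rho^n},\qquad
P(z)=\sum_{i=1}^k\frac1{z_2-\tilde g_i(z_1)} .
\]
Let $\Sigma(\tilde g)$ be the closure of the curve $t^2RP=1$ in $\Int A\times\{|z_2|\le3\}$.

We describe this curve for small $nt$. Surround each $c_j$ by a disc of radius a small constant times $\rho/n$, contained in $A$. There are three regions.
\begin{itemize}
\item Outside these discs, $R=O(n)$ and $R'=O(n^2)$. The equation $1/P=t^2R$ defines $k$ graphs $z_2=\tilde g_i+E_i(\tilde g)$, with $E_i=O(nt^2)$ and $E_i'=O(n^2t^2)$.
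\item Near $z_1=c_j$, and away from the poles of $P$, the equation $1/R=t^2P$ defines a graph over the $z_2$-axis. It is $C^1$-close to the vertical disc $\{z_1=c_j\}$.
\item Near $(c_j,\tilde g_i(c_j))$, the functions $x=1/R$ and $y=1/P$ are coordinates, and the curve is $xy=t^2$. For $|y|\le b$, where $b$ is small depending on $g$ and $\rho$, these coordinates are bi-Lipschitz with an absolute constant.
\end{itemize}
Thus $\Sigma(\tilde g)$ consists of $k$ horizontal sheets and $n$ vertical discs, and each sheet is joined to each disc by a neck of size $t$.

\smallskip\noindent\emph{Step 2: grafting.} Let $A'\subset\Int A$ be a smaller concentric annulus containing the circle $|z_1|=\rho$ in its interior; we take the discs of Step 1 inside $A'$. Denote by $A_i$ and $A_i'$ the parts of $D_i$ over $A$ and $A'$. Given bounded holomorphic functions $e_i$ on $\Int A_i\setminus A_i'$, we can write
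\[
e_i=\alpha-\beta_i ,
\]
where $\alpha$ is holomorphic on $X\setminus\bigcup_iA_i'$ and $\beta_i$ is holomorphic on $\Int A_i$. To do so, take the Cauchy integral of $e$, with kernel $\chi$, over one circle in each component of each $\Int A_i\setminus A_i'$. Both $\alpha$ and $\beta=\mathcal Be$ are bounded linear functions of $e$ in the supremum norm, and the bounds do not depend on $n$ or $t$.

Over $\Int A\setminus A'$, the error $E(\tilde g)$ depends holomorphically on $\tilde g$ and is $O(nt^2)$ on a fixed ball about $g$. By Cauchy's estimates, the map $\beta\mapsto\mathcal BE(g+\beta)$ is a contraction of a smaller ball when $nt$ is small. Let $\beta$ be its fixed point, let $\alpha$ be the function associated with $e=E(g+\beta)$, and put $\tilde g=g+\beta$. Then
\[
g_i+\alpha=\tilde g_i+E_i(\tilde g)\qquad\text{over }\Int A\setminus A' .
\]
So the map $F+(0,\alpha)$ on $X\setminus\bigcup_iA_i'$ fits together with $\Sigma(\tilde g)$. This defines $(\hat X,\hat F)$. Both $\alpha$ and $\beta$ are $O(nt^2)$.

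It remains to choose the parameters and to prove the estimate. Let $u\colon\Int\hat X\to[0,1]$ be $p$-harmonic. From here on, $C$ depends only on $p$.

\smallskip\noindent\emph{Step 3: the case $p>2$.} Take $n=k$, choose $\rho$ with $k\rho^{p-2}\le\delta^{p-2}$, and let $t$ be small. The sheets and the vertical discs have total area at most $Ck$. By Caccioppoli's inequality, their total energy in $\{|z_1|\le2,\ |z_2|\le2\}$ is at most $Ck$. Hence one of the $k$ vertical discs has energy at most $C$ there.

By Lemma \ref{lemNeck}(ii), the oscillation of $u$ on the part $|z_2|\le2\delta$ of this disc is at most $C\delta^{1-2/p}$. This part meets every sheet along a neck. On the part $|z_1|\le2\rho$ of any sheet, the oscillation is at most $C(k\rho^{p-2})^{1/p}\le C\delta^{1-2/p}$. So, if $\delta$ is small, we may replace $u$ by $1-u$ if necessary and assume that $u\le\frac34$ on the circle $|z_1|=2\rho$ of every sheet.

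On each sheet, compare $u$ with the $p$-harmonic function on $2\rho<|z_1|<2.9$ that equals $\frac34$ on the inner circle and $1$ on the outer one. This function has energy at most $C$. By Lemma \ref{lemNeck}(ii), it is at most $\frac78$ on a circle $|z_1|=\rho_0$, where $\rho_0$ depends only on $p$ and we take $\delta<\rho_0/4$. Harnack's inequality now gives the claim.

\smallskip\noindent\emph{Step 4: the case $p<2$.} Take $\rho\in(\frac12,1)$ and $nt^{2-p}=1$, and let $n\to\infty$. Then $nt\to0$.

Along any sequence of vertical discs, and for any sequence of functions $u$, a subsequence converges to a bounded $p$-harmonic function on a vertical disc with $k$ punctures. By (P4) the punctures are removable. So the oscillation of the limit on $|z_2|\le2\delta$ is less than $\frac14$ if $\delta$ is small, independently of $k$. Hence, for large $n$, each vertical disc has a number $a_j\in[0,1]$ such that $|u-a_j|\le\frac14$ on all its $k$ far circles $|y|=b$. Replacing $u$ by $1-u$ if necessary, we may assume that $a_j\le\frac12$ for at least $n/2$ indices $j$. Call these indices \emph{good}.

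Fix one sheet, together with its row of necks. Put $v=1-u$, so that $v\ge\frac14$ on the good far circles. Let $\eta$ be a cut-off function on the sheet which equals $1$ for $|z_1|\le2.8$ and vanishes for $|z_1|\ge2.9$. Let $\eta=1$ on the good necks, up to their far circles. On the other necks, let $\eta$ fall to zero between $|y|=t$ and $|y|=2t$. Then
\[
\int|\nabla\eta|^p\le C(1+nt^{2-p})=2C .
\]
For $0<\sigma<\frac14$, the function $\eta^p\bigl((v+\sigma)^{1-p}-(\frac14+\sigma)^{1-p}\bigr)_+$ vanishes on all the far circles, so it is an admissible test function. It gives
\[
\int\eta^p|\nabla L|^p\le C,\qquad\text{where}\quad L=\Bigl(\log\frac{\frac14+\sigma}{v+\sigma}\Bigr)_+ .
\]
The function $L$ vanishes on the good far circles. Apply Lemma \ref{lemNeck}(i) with $\Gamma=\{|z_1|=\rho\}$ and $\Gamma_d=\{|z_1|=\frac52\}$, and sum over the good indices. The corresponding arcs $I_j$ make up at least half of $\Gamma_d$. So $L\le C_1$ at some point of $\Gamma_d$, where $C_1$ depends only on $p$. Taking $\sigma=e^{-C_1}/8$, we get $v\ge e^{-C_1}/8$ at that point. Harnack's inequality in $2<|z_1|<2.9$ completes the proof.
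\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secProof}

Identify $\CH$ with the unit ball, and put $U_s=\{s<|z|^2<1\}$ for $0<s<1$.

\begin{proposition}\label{propStep}
For each $p\ne2$ there is $c_*>0$ with the following property. Let $(K,F)$ be a piece with $F(\partial K)\subset U_s$. Then there is a piece $(K',F')$, with $K\subset\Int K'$ and with $F'$ arbitrarily $C^1$-close to $F$ on $K$, such that
\begin{enumerate}[\rm(i)]
\item $F'(K'\setminus\Int K)\subset U_s$ and $F'(\partial K')\subset U_{(1+s)/2}$;
\item $\osc_Ku\le1-c_*$ for every $p$-harmonic $u\colon\Int K'\to[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U=U_s$, and enlarge $K$ slightly to a domain $X$ with $F(X\setminus\Int K)\subset U$. The complement of $U$ is compact and $\CH$ is homogeneous. So for Steps 1--3 we may realize $\CH$ as the ball of radius $20$ in such a way that $U$ contains the bidisc $\{|z_1|\le13,\ |z_2|\le4\}$. Let $\delta$ and $c_0$ be as in Proposition \ref{propTie}, and let $q=(-4,0)$.

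\smallskip\noindent\emph{Step 1: steering.} Let $\varphi\colon\CH\to[0,1]$ be continuous, with $\varphi(q)=0$ and $\varphi=1$ outside $B(q,\delta/4)$. Proposition \ref{propSteer} gives a piece $(X_1,F_1)$ with
\begin{equation}\label{eqQuarter}
\Dir(X_1,F_1;\varphi\circ F_1)\le\tfrac14\qquad\text{on }K .
\end{equation}

\smallskip\noindent\emph{Step 2: flat leaves.} Divide $\partial X_1$ into arcs so short that on each of them either $\varphi\circ F_1\equiv1$ or $F_1$ takes its values in $B(q,\delta/2)$. To arcs of the first kind assign small flat discs, with $\Omega_i'=\Omega_i$ and $h_i=1$. To the remaining arcs assign
\[
\Omega_i=\{|y|\le8\},\qquad G_i(y)=(y,\vartheta y),\qquad\Omega'_i=\Omega_i\cap\{|y-4|\ge\tfrac52\},
\]
where $\vartheta$ is generic and $|\vartheta|<\delta/32$. For these arcs, let $h_i=1$ on $|y|=8$ and $h_i=1-c_0$ on $|y-4|=\frac52$.

By (P1), for such an arc and any of its points $x$, we have $\Dir(\Omega_i',F_1(x)+G_i;h_i)(0)\le1-c_1$, where $c_1>0$ depends only on $p$. So Proposition \ref{propAttach} applies with $v=1-c_1+c_1\varphi\circ F_1$. By \eqref{eqQuarter}, $\Dir(X_1,F_1;v)\le1-3c_1/4$ on $K$. We obtain a piece $(X_2,F_2)$, a subdomain $X_2^\flat$ and boundary data $h$ with
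\begin{equation}\label{eqHalf}
\Dir(X_2^\flat,F_2;h)\le1-c_1/2\qquad\text{on }K .
\end{equation}

\smallskip\noindent\emph{Step 3: tying.} By Lemma \ref{lemGeom}(b), each leaf of the second kind contains a disc $D_l$ that is mapped onto the graph of a function $g_l$ over $|z_1|\le3$, with $|g_l|<\delta$. The circle $|y-4|=\frac52$ of that leaf lies over $\frac94<|z_1|<\frac{11}4$. Add to the second component of $F_2$ a small generic multiple of a holomorphic function that separates the centres of the discs $D_l$. Then no two of the $g_l$ are identical.

Now apply Proposition \ref{propTie}. The resulting piece $(\hat X,\hat F)$ contains $X_2^\flat$, and $\hat F$ is as $C^1$-close to $F_2$ on $X_2^\flat$ as we wish.

Let $u\colon\Int\hat X\to[0,1]$ be $p$-harmonic. By Proposition \ref{propTie}, one of $u$ and $1-u$ has upper limit at most $h$ on $\partial X_2^\flat$. By comparison, \eqref{eqHalf} and (P2), this function is at most $1-c_1/4$ on $K$. Hence $\osc_Ku\le1-c_1/4$. Moreover, $\hat F(\hat X\setminus\Int K)\subset U$, and $\hat F$ is as close to $F$ on $K$ as we wish.

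\smallskip\noindent\emph{Step 4: pushing the boundary outwards.} We return to the unit ball. Enlarge $\hat X$ slightly to a domain $K'$ with real analytic boundary such that $\hat F(K'\setminus\Int K)\subset U$. By Ahlfors' theorem \cite{Ah}, there is a holomorphic function $a$ near $K'$ with $|a|=1$ on $\partial K'$, with $|a|<1$ inside, and with a zero $x_0\in\Int K'$.

Write $\hat F=(f_1,f_2)$. On $\partial K'$ consider the vector field
\[
Y=\Bigl(\frac{1-|\hat F|^2}2\Bigr)^{1/2}\,\frac{(-\bar f_2,\bar f_1)}{|\hat F|},
\]
which is Hermitian orthogonal to $\hat F$. By the Mergelyan and Runge theorems on open Riemann surfaces \cite{Fo}, we can approximate $Y$ uniformly on $\partial K'$ by a meromorphic map $\tilde Y$ whose only pole is $x_0$. For large $l$, the map $F'=\hat F+a^l\tilde Y$ is holomorphic. As $l\to\infty$, it tends to $\hat F$ on compact subsets of $\Int K'$.

In a thin collar of $\partial K'$, up to an arbitrarily small error,
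\[
|F'|^2=|\hat F|^2+\tfrac12|a|^{2l}\bigl(1-|\hat F|^2\bigr).
\]
So $F'$ maps $K'$ into the ball and satisfies (i) for large $l$. A further small perturbation makes it an immersion. By (P2), the oscillation estimate survives on $\hat X\subset K'$, with $c_*=c_1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
We may assume that $\mathcal P$ is non-empty. Choose a sequence $p_j$ in $\mathcal P$ that takes each value infinitely often, and put $s_j=1-2^{-j}$. Start with a flat disc $(K_1,F_1)$ whose boundary lies in $U_{s_1}$. Given $(K_j,F_j)$, let $(K_{j+1},F_{j+1})$ be the piece provided by Proposition \ref{propStep} for $p=p_j$ and $s=s_j$.

The following conditions are open in $C^1(K_{j+1})$: being an immersion into the ball, and mapping $K_{j+1}\setminus\Int K_j$ into $U_{s_j}$. By (P2), the bound (ii), with $c_*/2$ in place of $c_*$, also holds for all maps that are $C^1$-close to $F_{j+1}$.

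Choose the successive approximations so close that the $F_j$ converge, on the connected Riemann surface $S=\bigcup_jK_j$, to a holomorphic map $F$ with all these properties for every $j$. Then $F\colon S\to\CH$ is an immersion. It is proper, because $F(S\setminus K_j)\subset U_{s_j}$.

Let $p\in\mathcal P$, and let $u$ be bounded and $p$-harmonic on $S$. For every $j$ with $p_j=p$ we have
\[
\osc_{K_j}u\le\bigl(1-\tfrac12c_*(p)\bigr)\osc_Su .
\]
Letting $j\to\infty$ through these indices, we obtain $\osc_Su=0$.
\end{proof}

\section{Proof of Corollaries}\label{secCor}

We first observe that, if $N$ has pinched negative curvature and $S$ is a proper minimal submanifold as in Section \ref{subSub}, then $\partial_\infty S$ has more than one point. It is non-empty, because $S$ is non-compact by $\Delta^Sr\ge\kappa$.

Suppose that $\partial_\infty S=\{\xi\}$, and fix $x\in S$. In pinched negative curvature, the convex hull of a quasiconvex set lies within bounded distance of that set \cite{Bo}; compare \cite{An}. Applying this to a small cone neighbourhood of $\xi$, we get a closed convex set $Q\subset N$ that contains the part in $N$ of a neighbourhood of $\xi$ and does not contain $x$. The distance to $Q$ is convex on $N$, so it is subharmonic on $S$. It vanishes outside a compact subset of $S$ and is positive at $x$. This contradicts the maximum principle.

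\begin{proof}[Proof of Corollary \ref{corPos}]
Condition \eqref{eqGrowth} holds, and $S$ is proper, as noted in Section \ref{secExist}. Apply Theorem \ref{thmExist} to a function $f$ that takes different values at two points of $\partial_\infty S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corNeg}]
The surface is minimal, so \eqref{eqH} holds with $\kappa=1$. By \eqref{eqPoinc} with exponent $q$, every compact set of positive area has positive $q$-capacity. Hence $S$ is $q$-hyperbolic.

If \eqref{eqGrowth} held, then Theorem \ref{thmExist} and the observation above would give a non-constant bounded $p$-harmonic function for $p\in\mathcal P$. This contradicts Theorem \ref{thmMain}. The same argument shows that, for $p\in\mathcal P$, the conclusion of Theorem \ref{thmExist} fails on $S$.
\end{proof}

\end{document}
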